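# On-line competitive coloring of graphs with no induced subdivision of a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Micek and Wiechert gave an on-line competitive coloring algorithm for $P_9$-free bipartite graphs. We give one for $P_t$-free graphs for every $t$, without assuming bipartiteness. More generally, for every tree $T$, the algorithm is on-line competitive on the graphs with no induced subdivision of $T$. We also determine exactly which hereditary classes of such graphs can be colored on-line with a bounded number of colors.

## 1. Introduction

An on-line coloring algorithm receives the vertices of a graph one at a time, each with its edges to earlier vertices. It must color each vertex on arrival, properly and irrevocably. All algorithms here are deterministic.

The *on-line chromatic number* $\chi_*(G)$ is the least $p$ such that some on-line algorithm, possibly designed for $G$ alone, uses at most $p$ colors on every ordering of $G$. Following Gyárfás, Király and Lehel [6], an algorithm is *on-line competitive* on a class if, for some function $f$, it uses at most $f(\chi_*(G))$ colors on every ordering of every graph $G$ in the class.

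Throughout, "$G$ contains $H$" and "copy of $H$" refer to induced subgraphs.

### Previous results

On-line competitive algorithms are known for:

- forests (Gyárfás and Lehel [8]) and graphs of girth at least five [6];
- graphs excluding a fixed tree of radius two, such as $P_5$, where the number of colors is even bounded in terms of the clique number (Kierstead, Penrice and Trotter [9]);
- $P_7$-free bipartite graphs (Broersma, Capponi and Paulusma [4]);
- $P_9$-free bipartite graphs, with $6(\chi_*+1)^2$ colors (Micek and Wiechert [10]).

To my knowledge the last result has not been extended; see also the account in [1]. In particular, the cases of $P_{10}$-free bipartite graphs and of general $P_6$-free graphs appear to have been open.

### New results

**Theorem 1.** *There are an on-line coloring algorithm and a function $f$ with the following property. For every tree $T$ and every graph $G$ containing no subdivision of $T$, the algorithm uses at most $f(T,\chi_*(G))$ colors on every ordering of $G$. For fixed $T$ and $\chi_*(G)$, it runs in polynomial time.*

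In particular, the algorithm is on-line competitive on all $P_t$-free graphs, for every $t$. The same holds for $H$-free graphs whenever each component of $H$ is a path or a subdivided star: if $T$ is a tree containing such an $H$, then every subdivision of $T$ contains $H$.

Theorem 1 follows from a description of the obstructions to on-line coloring. Write $[k]=\{1,\dots,k\}$, and let $\Sigma^{\le h}$ be the set of words of length at most $h$ over an alphabet $\Sigma$. For $m,k\ge1$, define the graph $X_{m,k}$ on the vertex set $[k]^{\le k}$ as follows:

> Two words are adjacent if one of them, $u$, is a proper prefix of the other, $w$, and $|w|-|u|\equiv1\pmod m$.

For $m\ge k$ this is the complete $k$-ary tree of depth $k$. The graph $X_{1,k}$ contains $K_k$. For $m\ge2$ the graph $X_{m,k}$ is triangle-free, and for even $m$ it is bipartite. Let $\mathcal X_m$ be the class of all induced subgraphs of the graphs $X_{m,k}$, $k\ge1$.

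Call a class of graphs *tame* if a single polynomial-time on-line algorithm colors all its members, in every order, with a bounded number of colors.

**Theorem 2.** *For a tree $T$ and $k\ge2$, let $\mathcal G(T,k)$ be the class of graphs containing no subdivision of $T$ and none of*
$$K_k,\ X_{2,k},\ X_{3,k},\ \dots,\ X_{k,k}.$$
*Then $\mathcal G(T,k)$ is tame.*

**Corollary 3.** *Let $\mathcal C$ be a hereditary class containing no subdivision of some tree $T$. The following are equivalent.*

1. *$\mathcal C$ is tame.*
2. *$\chi_*$ is bounded on $\mathcal C$.*
3. *$\mathcal C$ has bounded clique number and includes none of the classes $\mathcal X_2,\mathcal X_3,\dots$.*

Section 7 shows that no $\mathcal X_m$ can be dropped from this list, even for classes excluding a path. The forcing graphs used in [10] generate the class $\mathcal X_2$. They therefore cannot suffice for $P_t$-free bipartite graphs with $t$ large, where $\mathcal X_4$ also appears.

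The proof gives no explicit bound on $f$, so it does not improve the quadratic bound for $P_9$-free bipartite graphs. That bound can be retained by running the algorithm of [10] for as long as the presented graph is bipartite and $P_9$-free. The problem for all bipartite graphs remains open.

### Method

Off-line, one can bound the chromatic number by removing a set that meets every copy of a graph $F$ and coloring the two parts separately. On-line, a vertex may turn out to belong to a copy of $F$ only after it has been colored. The main new tool, Lemma 5, shows that this delay is harmless when $F$ is connected.

With this tool, we associate with a putative counterexample to Theorem 2 a family of "essential" graphs with strong closure properties. We then show that the family contains a subdivision of $T$ or some $X_{m,k}$.

Several ingredients adapt known ideas. Lemma 4 is the classical adversary strategy for forests [2, 7]. The clusters in Lemma 9 are in the spirit of the templates of [9]. Proposition 11 is modeled on Gyárfás's path argument [5] and on Scott's off-line theorem for subdivisions of trees [12]. Lemma 12 is a simple Ramsey theorem of Milliken's type [11]. All of these are proved below.

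### Conventions

Graphs are finite and simple, and $|H|$ is the number of vertices of $H$. A class is *hereditary* if it is closed under taking induced subgraphs. $\operatorname{Forb}(\mathcal F)$ is the class of graphs containing no member of $\mathcal F$. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. For words, $s\preceq t$ means that $s$ is a prefix of $t$, and $s\prec t$ that it is a proper prefix.

We describe algorithms only on the inputs for which they are intended. The algorithms in Sections 3 and 4 combine given polynomial-time algorithms, searches for induced subgraphs of bounded size, and recursion of bounded depth. They therefore run in polynomial time, and we do not mention this again.

## 2. Deducing Theorem 1 and Corollary 3

If $G$ contains $H$, then $\chi_*(G)\ge\chi_*(H)$, since a copy of $H$ can be presented first.

**Lemma 4.** *For all $m,p\ge1$ we have $\chi_*(X_{m,2p})\ge p$.*

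*Proof.* For a rooted forest $R$, let $R^{(m)}$ be the graph joining each vertex to its proper descendants at distance congruent to $1$ modulo $m$.

We claim that for each $j\ge1$, at any stage and against any algorithm, an adversary can present a new graph $R^{(m)}$, anticomplete to all earlier vertices, such that:

- $R$ has at most $2^{j-1}$ components and depth less than $j$;
- every vertex of $R$ has fewer than $j$ children;
- the roots of $R$ carry at least $j$ colors.

For $j=1$, present one vertex. To pass from $j$ to $j+1$, play the strategy for $j$ twice, obtaining $R_1$ and $R_2$. If their roots together carry more than $j$ colors, stop. Otherwise the roots of $R_1$ and those of $R_2$ carry the same $j$ colors. Choose $j$ roots of $R_2$ with distinct colors, and present a new common parent for them, with the prescribed edges to its descendants. This new root receives a further color, and the roots of $R_1$ still carry the original $j$ colors. This proves the claim.

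For $j=p$, the resulting graph is an induced subgraph of $X_{m,2p}$: send the roots to distinct words of length $p$, and the children of each vertex to distinct one-letter extensions of its image. So the presentation extends to an ordering of $X_{m,2p}$. ∎

*Proof of Theorem 1, assuming Theorem 2.* We give one algorithm that uses a bounded number of colors on every tame hereditary class. Let $M_1,M_2,\dots$ be an effective list of all programs equipped with a polynomial time limit, each listed infinitely often.

The algorithm works in phases, starting with phase $1$. In phase $i$, it runs $M_i$ on the ordered graph formed by the vertices colored in this phase and the new vertex. If the output is some $c\in[i]$ and no neighbor of the new vertex has color $(i,c)$, the vertex gets color $(i,c)$. Otherwise phase $i+1$ starts with the same vertex. Every vertex is eventually colored, because the program with constant output $1$ occurs infinitely often.

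For a tame hereditary class, there is an $i$ such that $M_i$ colors the class with colors from $[i]$. On a graph from that class the algorithm never passes phase $i$. It thus uses at most $i^2$ colors and runs in polynomial time.

Finally, if $G$ contains no subdivision of $T$ and $\chi_*(G)=p$, then $G\in\mathcal G(T,2p+2)$ by Lemma 4. This class is hereditary, and it is tame by Theorem 2. ∎

*Proof of Corollary 3, assuming Theorem 2.* Clearly (1) implies (2), and (2) implies (3) by Lemma 4.

Assume (3). If $m,k\ge|T|$, then $X_{m,k}$ contains $T$ and so is not in $\mathcal C$. For each of the finitely many $m$ with $2\le m<|T|$, condition (3) gives $X_{m,k}\notin\mathcal C$ for all large $k$. Also $K_k\notin\mathcal C$ for large $k$. Hence $\mathcal C\subseteq\mathcal G(T,k)$ for some $k$, which gives (1). ∎

## 3. Coloring with delayed labels

A *$b$-labeled presentation* of a graph proceeds in rounds of three steps.

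1. A new vertex arrives.
2. Some unlabeled vertices, old or new, receive permanent labels from a fixed set of size $b$. Adjacent vertices never receive the same label.
3. The algorithm, which sees the labels, colors the new vertex.

A vertex may be labeled long after it was colored, or never.

**Lemma 5.** *Let $\mathcal D$ be a hereditary class and $F$ a connected graph such that $\mathcal D\cap\operatorname{Forb}(F)$ is tame. Let $b\ge0$. Consider the $b$-labeled presentations of graphs in $\mathcal D$ in which, after step 2 of every round, every copy of $F$ in the current graph has a labeled vertex. Some on-line algorithm colors all such presentations with a bounded number of colors.*

*Proof.* Let $A$ be an algorithm coloring $\mathcal D\cap\operatorname{Forb}(F)$ with $a$ colors. Say that a $b$-labeled presentation of a graph $G\in\mathcal D$ has *type $(j,b)$* if the following holds after step 2 of every round:

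> For every copy $F'$ of $F$ in the current graph, every vertex of $F'$ is joined to a labeled vertex by a path of length at most $j$ inside $F'$.

Since $F$ is connected, the presentations in the lemma have type $(|F|-1,b)$.

Types are inherited in the following sense. Suppose that we maintain a growing set $U$ of vertices that have already arrived, adding vertices between steps 2 and 3. Present $G[U]$ in the order in which vertices enter $U$, one at a time, each time disclosing all current labels on $U$. This presentation again has type $(j,b)$, since the condition refers only to paths inside a copy of $F$.

We show, by induction on $j$ and for fixed $j$ by induction on $b$, that type $(j,b)$ can be colored with $g(j,b)$ colors, where
$$g(j,0)=a,\qquad g(0,b)=a+b,$$
$$g(j,b)=g\bigl(j-1,\ b+b\,g(j,b-1)\bigr)\quad\text{for } j,b\ge1.$$

If $b=0$, the graph is $F$-free and we use $A$.

If $j=0$, color each vertex that is labeled in its own round by its label. The last vertex of any copy of $F$ is such a vertex. Hence the other vertices induce an $F$-free graph, and we color them by $A$ with a separate palette.

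Now let $j,b\ge1$. We compute a second system of labels, called *marks*, using initially empty sets $U_i$, one for each label $i$. After step 2 of each round, process in turn every unmarked vertex $x$ that is labeled or has a labeled neighbor.

- If $x$ has label $i$, give it the mark $(i,0)$.
- Otherwise choose a label $i$ that occurs on a neighbor of $x$, and add $x$ to $U_i$. No vertex of $U_i$ can ever receive label $i$. Thus the presentation of $G[U_i]$ has type $(j,b-1)$, and we run the algorithm for that type on it. If this algorithm gives $x$ the color $c\in[g(j,b-1)]$ when $x$ enters $U_i$, give $x$ the mark $(i,c)$.

Marks are permanent, and adjacent vertices receive different marks. After the processing, all labeled vertices and all their neighbors are marked. So, with marks in place of labels, the original presentation has type $(j-1,\ b+b\,g(j,b-1))$. We color it by the algorithm for that type. ∎

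## 4. Essential graphs

In Sections 4–6 we fix $T$ and $k$, and **suppose for a contradiction that $\mathcal G(T,k)$ is not tame.**

Graphs in $\mathcal G(T,k)$ have clique number less than $k$. Let $\omega$ be least such that the class $\mathcal C_0$ of its members with clique number at most $\omega$ is not tame. Then $\omega\ge2$, and minimality gives:

**(E0)** There is an on-line algorithm, using a bounded number $\kappa$ of colors, that colors $G[U]$ whenever $G\in\mathcal C_0$ and $U$ lies in the neighborhood of a vertex of $G$.

Enumerate all nonempty graphs, up to isomorphism, as $H_1,H_2,\dots$. Define $\mathcal C_0\supseteq\mathcal C_1\supseteq\cdots$ as follows.

- If $\mathcal C_{i-1}\cap\operatorname{Forb}(H_i)$ is tame, call $H_i$ *essential* and put $\mathcal C_i=\mathcal C_{i-1}$.
- Otherwise put $\mathcal C_i=\mathcal C_{i-1}\cap\operatorname{Forb}(H_i)$.

Every $\mathcal C_i$ is hereditary and not tame. We record three facts.

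**(E1)** If $H$ is essential, then $\mathcal C_i\cap\operatorname{Forb}(H)$ is tame for all large $i$.

**(E2)** If $\mathcal F$ is a finite set of nonempty graphs and $\mathcal C_i\cap\operatorname{Forb}(\mathcal F)$ is tame for some $i$, then some member of $\mathcal F$ is essential.

**(E3)** The graph $K_1$ is essential. Nonempty induced subgraphs of essential graphs are essential. Every essential graph belongs to $\mathcal C_0$.

Fact (E1) is immediate. For (E2), if no member of $\mathcal F$ were essential, then $\mathcal C_j\subseteq\mathcal C_i\cap\operatorname{Forb}(\mathcal F)$ for large $j$, and $\mathcal C_j$ would be tame. The first two parts of (E3) follow from (E1) and (E2). For the last part, $H\notin\mathcal C_0$ implies $\mathcal C_i\subseteq\operatorname{Forb}(H)$ for all $i$, so $H$ is not essential.

In the proofs below, $i$ is taken large enough for (E1) to apply to the essential graphs in the hypothesis.

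**Lemma 6.** *The disjoint union of two essential graphs $H,H'$ is essential.*

*Proof.* By (E2), it suffices to color with boundedly many colors the graphs in $\mathcal C_i$ that do not contain this disjoint union.

While the presented graph is $H$-free, use (E1). When a vertex first completes a copy of $H$, give it a new color and fix one such copy $W$. Assign each later vertex with a neighbor in $W$ to one such neighbor, and color each of the resulting $|H|$ sets by (E0). The other later vertices are anticomplete to $W$. They therefore induce an $H'$-free graph, which we color by (E1). All these algorithms use separate palettes. ∎

For $r\in V(F)$, an *$(F,r)$-root* of a graph $G$ is a vertex that plays the role of $r$ in some copy of $F$ in $G$.

**Lemma 7.** *Let $F$ and $H$ be essential, with $F$ connected, and let $r\in V(F)$. Then some essential graph $G$ has a copy of $H$ all of whose vertices are $(F,r)$-roots of $G$.*

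*Proof.* Let $\mathcal F$ be the set of graphs on at most $|H||F|$ vertices that have a copy of $H$ consisting of $(F,r)$-roots. In any graph from $\mathcal C_i\cap\operatorname{Forb}(\mathcal F)$, the $(F,r)$-roots induce an $H$-free graph.

Suppose such a graph is presented. As soon as a vertex becomes an $(F,r)$-root of the current graph, feed it to the algorithm for $\mathcal C_i\cap\operatorname{Forb}(H)$ and use the answer as its label. This gives a labeled presentation with boundedly many labels, in which every copy of $F$ has a labeled vertex. By Lemma 5 with $\mathcal D=\mathcal C_i$, the class $\mathcal C_i\cap\operatorname{Forb}(\mathcal F)$ is tame. Now apply (E2). ∎

A *$d$-fan over $F$* is a graph whose vertex set is partitioned into a single vertex, the *center*, and $d$ pairwise anticomplete connected sets, the *blades*. Each blade must contain a copy of $F$ and a neighbor of the center. To find fans we use a purely graph-theoretic lemma.

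**Lemma 8.** *For all $d,\rho\ge1$ there is an $L$ with the following property. Let $G$ have clique number at most $\omega$, and let $A_1,\dots,A_L$ be pairwise anticomplete connected sets, each at distance at most $\rho$ from a vertex $c$. Then there are $d$ pairwise anticomplete connected sets, each including some $A_j$, and a vertex outside them with a neighbor in each.*

*Proof.* Use induction on $\rho$. For $\rho=1$, take $L=d+1$ and discard the set containing $c$, if there is one.

Let $\rho\ge2$, and let $L'$ work for $\rho-1$. By Ramsey's theorem, choose $R$ such that any $R$ vertices in a graph of clique number at most $\omega$ include $L'$ pairwise nonadjacent ones. Put $L=L'+2dR$.

If $L'$ of the sets are within distance $\rho-1$ of $c$, apply induction. Otherwise there is a set $I$ of $2dR$ indices $j$ for which $A_j$ is at distance exactly $\rho$ from $c$. For each $j\in I$, choose a vertex $y_j$ at distance $\rho-1$ from $c$ with a neighbor in $A_j$. No $y_j$ belongs to any $A_l$ with $l\in I$.

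If some $y_j$ has neighbors in $d$ of these sets, we are done. Otherwise form a digraph on $I$ with an arc $j\to l$ whenever $j\ne l$ and $y_j$ has a neighbor in $A_l$. Its outdegrees are less than $d$. Its underlying graph is therefore $(2d-2)$-degenerate and has an independent set $J$ of size $R$.

The vertices $y_j$, $j\in J$, are distinct, so $L'$ of them are pairwise nonadjacent. The corresponding sets $A_j\cup\{y_j\}$ are connected, pairwise anticomplete, and at distance $\rho-1$ from $c$. Apply induction to them. ∎

**Lemma 9.** *For every connected essential graph $F$ and every $d\ge1$, some $d$-fan over $F$ is essential.*

*Proof.* Take $L$ from Lemma 8 with $\rho=3$. Let $\mathcal F$ be the set of graphs on at most $1+L(|F|+2)$ vertices that have $L$ pairwise anticomplete copies of $F$, each at distance at most $3$ from a common vertex. By Lemma 8 and (E3), it suffices to show that some member of $\mathcal F$ is essential.

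Let $G\in\mathcal C_i\cap\operatorname{Forb}(\mathcal F)$ be presented. By (E2) and Lemma 5, it suffices to assign labels on-line from a bounded set, with adjacent vertices labeled differently, so that every copy of $F$ always has a labeled vertex.

*Clusters.* We maintain disjoint vertex sets called clusters. Each has a *core*, which is a copy of $F$, and all its other vertices have a neighbor in the core.

- If the new vertex has a neighbor in some core, it joins the cluster of one such core.
- Otherwise, if it completes a copy of $F$ among the unclustered vertices, one such copy becomes the core of a new cluster. All unclustered vertices with a neighbor in that copy also join this cluster.
- Otherwise the new vertex stays unclustered.

After each round, the unclustered vertices induce an $F$-free graph and are anticomplete to every core. Consequently, the cores are pairwise anticomplete.

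Call two clusters *adjacent* if an edge joins them. If $Q'$ is adjacent to $Q$, then the core of $Q'$ is at distance at most $3$ from some vertex in the core of $Q$. Since $G\in\operatorname{Forb}(\mathcal F)$, every cluster is adjacent to fewer than $\Delta=L|F|$ others.

We insert vertices into clusters one at a time. On insertion, each vertex receives a label consisting of an inner color and a tag.

*Inner colors.* The vertices of a core receive $|F|$ distinct colors. Every other vertex of the cluster is assigned to a neighbor in the core. The vertices assigned to the $j$th core vertex are colored by (E0), using the $j$th of $|F|$ further palettes. This colors each cluster properly, from a common set of $|F|(\kappa+1)$ colors.

*Tags.* When $x$ is inserted into $Q$, call a tag *forbidden* if it occurs in a cluster adjacent to $Q$, counting $x$ as a member of $Q$. Give $x$ the tag of the vertex $x'$ last inserted into $Q$ before it, if $x'$ exists and its tag is not forbidden. Otherwise give $x$ the least positive integer that is not forbidden. Adjacent vertices in different clusters then have different tags.

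Consider the clusters adjacent to $Q$ when $x'$ was inserted. The tag of $x'$ did not occur in them at that time, and it has been forbidden for them ever since. So $x$ and $x'$ have different tags only if $Q$ has meanwhile acquired a new adjacent cluster. Hence each cluster carries at most $\Delta$ tags, and no tag exceeds $(\Delta-1)\Delta+1$.

Thus the labels come from a bounded set, adjacent vertices have different labels, and the unlabeled vertices always induce an $F$-free graph. ∎

**Lemma 10.** *Every essential graph is contained in a connected essential graph.*

*Proof.* If $F$ and $F'$ are connected and essential, Lemma 7 gives an essential graph in which a copy of $F$ meets a copy of $F'$. Their union induces a connected essential graph.

Now let $H$ be essential, with $d$ components. Repeating the preceding observation gives a connected essential graph $F$ containing each component of $H$. An essential $d$-fan over $F$ is connected and contains $H$. ∎

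Say that a vertex $v$ *$Z$-dominates* a vertex set $W$ if $v\notin W$ and $v$ has a neighbor in every copy of $Z$ inside $W$. The rest of the proof depends on whether the following statement holds.

> **(Dom)** There is an essential graph $Z$ such that, for every essential graph $H$, some essential graph has a vertex that $Z$-dominates a copy of $H$.

## 5. Finding a subdivided tree

**Proposition 11.** *If (Dom) fails, then some subdivision of $T$ is essential.*

*Proof.* Since (Dom) fails, for every essential graph $Y$ there is an essential graph $H(Y)$ with the following property. In any essential graph, if $W$ is a copy of $H(Y)$ and $v\notin W$, then $W$ contains a copy of $Y$ anticomplete to $v$. This property passes to every essential graph containing $H(Y)$. By Lemma 10 we may therefore take $H(Y)$ connected.

Put $d=|T|$. Let $T_h$ be the complete $d$-ary rooted tree of depth $h$ together with one extra leaf, the *handle*, adjacent to the root. We construct connected essential graphs $F_0,F_1,\dots$ such that:

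> $(*_h)$ If $G$ is essential, $B\subseteq V(G)$ is connected and contains a copy of $F_h$, and $v\notin B$ has a neighbor in $B$, then $G[B\cup\{v\}]$ contains a subdivision of $T_h$ with handle $v$.

Take $F_0=K_1$. Given $F_h$, use Lemma 9 to choose an essential $2d$-fan $Y$ over $F_h$, and put $F_{h+1}=H(Y)$.

To verify $(*_{h+1})$, let $G,B,v$ be given. Then $B$ contains a copy of $Y$ anticomplete to $v$. Denote this copy also by $Y$, and its center by $c$. Take a shortest path from $v$ to $Y$ in $G[B\cup\{v\}]$ and delete its last vertex. This leaves an induced path $P$ from $v$ to a vertex $p\ne v$. The path $P$ is disjoint from $Y$, and $p$ is its only vertex with a neighbor in $Y$.

We claim that there are an induced path $P'$ in $G[B\cup\{v\}]$ from $v$ to a vertex $u\ne v$, and $d$ blades disjoint from $P'$, such that $u$ has a neighbor in each of these blades and $P'-u$ is anticomplete to them.

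If $p$ has neighbors in $d$ blades, take those blades and $P'=P$. Otherwise choose $d$ blades with no neighbor of $p$, and let $Y'$ be obtained from $Y$ by deleting them. Then $Y'$ is connected and contains a neighbor of $p$. Let $P'$ be a shortest path from $v$ to $u=c$ in $G[V(P)\cup V(Y')]$. This proves the claim.

Apply $(*_h)$ to $u$ and each of the $d$ chosen blades. The resulting trees share only $u$, and they are pairwise anticomplete apart from $u$. Together with $P'$ they induce a subdivision of $T_{h+1}$ with handle $v$. This proves $(*_{h+1})$.

Finally, apply $(*_d)$ to the center and blade of an essential $1$-fan over $F_d$. Since $T$ is a subtree of $T_d$, this fan contains a subdivision of $T$, which is essential by (E3). ∎

## 6. Finding $X_{m,k}$

Let $\Sigma$ be a finite nonempty alphabet. An *embedding* of $\Sigma^{\le h}$ into $\Sigma^{\le N}$ is a map $\varphi$ such that
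$$\varphi(s)\sigma\preceq\varphi(s\sigma)\qquad\text{whenever } |s|<h \text{ and } \sigma\in\Sigma.$$
Then $s\sigma\preceq t$ implies $\varphi(s)\sigma\preceq\varphi(t)$. In particular, embeddings can be composed.

**Lemma 12.** *For all $\Sigma,h,p$ there is an $N$ with the following property. For every $p$-coloring $\gamma$ of the pairs $s\prec t$ in $\Sigma^{\le N}$, there is an embedding $\varphi$ of $\Sigma^{\le h}$ such that, for $s\prec t$, the color $\gamma(\varphi(s),\varphi(t))$ depends only on the letter following $s$ in $t$.*

*Proof.* (a) First suppose that the *words* of $\Sigma^{\le N}$ are colored with $1,\dots,p$, and that $N\ge h_1+\dots+h_p$. We show that for some $j$ there is an embedding of $\Sigma^{\le h_j}$ whose image has color $j$.

Use induction on $h_1+\dots+h_p$. Let $j$ be the color of the empty word. If $h_j=0$, we are done. Otherwise apply induction, with $h_j$ decreased by one, to each subtree $\sigma\Sigma^{\le N-1}$. If one subtree yields a color other than $j$, we are done. If all yield $j$, join their embeddings at the empty word.

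(b) Next we show that, for $N$ large in terms of $h$, some embedding makes $\gamma(\varphi(s),\varphi(t))$ depend only on $s$ and the letter following $s$ in $t$.

This is trivial for $h=0$. For the induction step, map the empty word $\varnothing$ to itself. In each subtree $\sigma\Sigma^{\le N-1}$, use (a) to find a sufficiently deep embedded tree on which $t\mapsto\gamma(\varnothing,t)$ is constant. Apply the induction hypothesis inside each of these trees.

(c) Apply (b) with a large depth $h'$. Each word of length less than $h'$ then determines a function $\Sigma\to[p]$. Assign arbitrary such functions to the words of length $h'$. By (a), there is an embedding of $\Sigma^{\le h}$ into $\Sigma^{\le h'}$ on whose image all these functions are equal. Compose the two embeddings. ∎

**Proposition 13.** *If (Dom) holds, then $X_{m,k}$ is essential for some $m\ge1$.*

*Proof.* Let $Z$ be as in (Dom), and put
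$$n=|Z|,\qquad q=k2^n,\qquad \Sigma=[n]\times[q].$$

A *scheme of depth $h$* in a graph assigns to each $s\in\Sigma^{\le h}$ a copy $Z_s$ of $Z$, with vertices $z(s,1),\dots,z(s,n)$. Writing $V_s=\bigcup_{t\succeq s}V(Z_t)$, we require the following whenever $|s|<h$ and $a\in[n]$.

- **(S1)** The sets $V_{s(a,1)},\dots,V_{s(a,q)}$ are pairwise anticomplete, and none contains $z(s,a)$.
- **(S2)** The vertex $z(s,a)$ has a neighbor in $Z_t$ whenever $t\succeq s(a,j)$ for some $j$.

Here $s(a,j)$ is the word $s$ followed by the letter $(a,j)$. Nothing is required between sets belonging to different values of $a$, and they may overlap.

*Step 1: for every $h$, some essential graph has a scheme of depth $h$.*

For $h=0$, take $Z$. Suppose that an essential graph $H$ has a scheme of depth $h$. By Lemma 10, we may assume that $H$ is connected. By Lemma 6, (Dom) and (E3), there is an essential graph $F$ consisting of $q$ pairwise anticomplete copies of $H$ and a vertex $r$ that $Z$-dominates their union. Each copy of $H$ contains $Z$, so $F$ is connected.

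By Lemma 7, some essential graph has a copy $Z_\varnothing$ of $Z$ in which each vertex $z(\varnothing,a)$ plays the role of $r$ in a copy $F^a$ of $F$. For the words beginning with $(a,j)$, use the scheme in the $j$th copy of $H$ inside $F^a$. This gives a scheme of depth $h+1$.

*Step 2: making the adjacencies uniform.*

Take a scheme of very large depth in an essential graph. If $s\prec t$ and the letter following $s$ in $t$ is $(a,j)$, put
$$\gamma(s,t)=\{\,b\in[n]: z(s,a)\text{ is adjacent to }z(t,b)\,\}.$$
This set is nonempty by (S2). Restricting a scheme along an embedding preserves (S1) and (S2). So Lemma 12 gives a scheme of depth $k$ in which $\gamma(s,t)$ is a set $\Gamma(a,j)$ depending only on the letter $(a,j)$.

Since $q=k2^n$, for each $a$ there are $k$ values of $j$ with the same set $\Gamma(a,j)$. After renaming letters, we may assume that these values are $1,\dots,k$. Call the common nonempty set $\Gamma(a)$.

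*Step 3: extracting $X_{m,k}$.*

Form a digraph on $[n]$, with loops allowed, by putting $a\to b$ if $b\in\Gamma(a)$. Every vertex has an out-neighbor, so there is a directed cycle. Let $a_0,\dots,a_{m-1}$ be a shortest one, with indices read modulo $m$. Any further arc between its vertices would create a shorter directed cycle. Hence
$$a_{\ell'}\in\Gamma(a_\ell)\quad\Longleftrightarrow\quad \ell'-\ell\equiv1\pmod m. \tag{1}$$

For $w=j_1\cdots j_\ell\in[k]^{\le k}$, define
$$s(w)=(a_0,j_1)(a_1,j_2)\cdots(a_{\ell-1},j_\ell),\qquad x(w)=z(s(w),a_\ell).$$

Suppose that neither of $w,w'$ is a prefix of the other, and let $u$ be their longest common prefix. Then $x(w)$ and $x(w')$ lie in sets $V_{s(u)(a_{|u|},j)}$ with different values of $j$. By (S1), they are distinct and nonadjacent.

Suppose instead that $w\prec w'$, with lengths $\ell$ and $\ell'$. The letter following $s(w)$ in $s(w')$ is $(a_\ell,j)$ for some $j\in[k]$. So $x(w)\ne x(w')$ by (S1), and these vertices are adjacent exactly when $a_{\ell'}\in\Gamma(a_\ell)$. By (1), this happens exactly when $\ell'-\ell\equiv1\pmod m$.

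The vertices $x(w)$ therefore induce $X_{m,k}$, which is essential by (E3). ∎

*Proof of Theorem 2.* By (E3), every essential graph lies in $\mathcal G(T,k)$. By Propositions 11 and 13, either a subdivision of $T$ or some $X_{m,k}$ is essential. None of these graphs lies in $\mathcal G(T,k)$, since $X_{1,k}$ contains $K_k$ and $X_{m,k}=X_{k,k}$ for $m>k$. This contradiction proves Theorem 2, and with it Theorem 1 and Corollary 3. ∎

## 7. Every obstruction is needed

**Proposition 14.** *Let $m,m'\ge2$.*

1. *Graphs in $\mathcal X_m$ have no induced path on $2^{2m+1}$ vertices.*
2. *If $m'\ne m$ and $K\ge\max(m,m')+2$, then $X_{m',K}\notin\mathcal X_m$.*

*Proof.* (1) In a connected set of vertices of $X_{m,k}$, a shortest word is a prefix of all the others. Call it the *top* of the set.

Suppose that $Q_1$ is an induced path on $2^{2m+1}$ vertices. Let $u_j$ be the top of $Q_j$, and let $Q_{j+1}$ be a largest component of $Q_j-u_j$. Then $|Q_j|\ge2^{2m+2-j}\ge2$ for $j\le2m+1$. Three of the words $u_1\prec\dots\prec u_{2m+1}$ have congruent lengths modulo $m$. If $u_l$ is the last of these three, a neighbor of $u_l$ in $Q_l$ is adjacent to all three. This is impossible in an induced path.

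(2) Suppose that $\psi$ maps $X_{m',K}$ isomorphically onto an induced subgraph of $X_{m,k}$. We claim that every word $w$ of length at most $K-2$ has a child $w'$ with $\psi(w)\prec\psi(w')$.

Otherwise three children $u_1,u_2,u_3$ of $w$ satisfy
$$\psi(u_1)\prec\psi(u_2)\prec\psi(u_3)\prec\psi(w),$$
and their images have congruent lengths modulo $m$. A neighbor of $\psi(u_2)$ that extends it is then adjacent to $\psi(u_1)$, and a neighbor that is a prefix of it is adjacent to $\psi(u_3)$. But a child of $u_2$ is adjacent to neither $u_1$ nor $u_3$. This proves the claim.

Hence there are words $w_0\prec\dots\prec w_{K-1}$ with $|w_j|=j$ and $\psi(w_0)\prec\dots\prec\psi(w_{K-1})$. Consecutive images are adjacent, so $|\psi(w_j)|-|\psi(w_0)|\equiv j\pmod m$. Comparing adjacencies to $w_0$ and to $\psi(w_0)$ gives
$$j\equiv1\pmod{m'}\quad\Longleftrightarrow\quad j\equiv1\pmod m\qquad(1\le j\le K-1).$$
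This fails for $j=\min(m,m')+1$. ∎

Thus each $\mathcal X_m$ with $m\ge2$ is triangle-free, excludes a path, has unbounded $\chi_*$, and includes no other $\mathcal X_{m'}$. None can be omitted from Corollary 3.

**A remaining question.** The exclusion of subdivisions was used only to contradict the conclusion of Proposition 11. If that conclusion could be strengthened to "$T$ is essential", the algorithm of Theorem 1 would be on-line competitive on all graphs. This gap is analogous to the one between Scott's theorem [12] and the Gyárfás–Sumner conjecture, which is open; see [3] for recent progress.
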